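\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A short proof of the cylindrical L\'evy-Khintchine formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Applebaum and Riedle showed that an infinitely divisible cylindrical
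probability measure on a Banach space is described by a drift, a quadratic
form and a cylindrical L\'evy measure. We give a short proof of this theorem
from L\'evy's continuity theorem and basic measure theory. All three
characteristics are read off from one linear functional, the limit of $n$
times the $n$-th convolution root. The proof uses neither the
finite-dimensional L\'evy-Khintchine formula, nor the uniqueness of its
characteristics, nor the L\'evy-It\^o decomposition. The finite-dimensional
representation is obtained as a special case.
\end{abstract}

\section{Introduction}

Many natural noises on a Banach space have finite-dimensional projections but
no law on the space itself. Cylindrical measures provide the language for such
objects, and the infinitely divisible ones were studied systematically by
Applebaum and Riedle \cite{AR}. Their basic structure theorem, which is
Theorem~2.7 of \cite{AR} together with Theorem~2.4, is a L\'evy-Khintchine
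formula with a cylindrical L\'evy measure. It is the starting point for the
classification in Riedle \cite{Riedle}, and it supplies the characteristics of
the noise in work on stochastic evolution equations - see e.g.\ Kumar and
Riedle \cite{KR} and Bod\'o et al.\ \cite{BCJR}.

The proofs known to us all begin with the L\'evy-Khintchine formula in $\R^d$.
In \cite{AR} the L\'evy measures of the projections are compared on boxes with
null boundary, by means of a small-time limit theorem, and are then extended
by Carath\'eodory's theorem. The quadratic form is obtained separately from the
L\'evy-It\^o decomposition. A shorter route comes from the theory of
infinitely divisible processes, see Maruyama \cite{Maruyama} and Rosi\'nski
\cite[Section 2.2]{Rosinski}. There the uniqueness of the finite-dimensional
characteristics shows that they are consistent, and it remains to glue them
together. This deduction is brief, but it rests on both the existence and the
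uniqueness part of the theorem in $\R^d$.

Our aim is to prove the cylindrical formula directly, with no more work than
the existence part in $\R^d$ alone, apart from one short paragraph. If $\mu_n$
is the $n$-th convolution root of $\mu$, we consider the functional
$\Lambda(f)=\lim_n n\int f\,d\mu_n$. On functions that vanish to third order
at the origin it is integration against a cylindrical measure $\nu$. The
Gaussian covariance is the amount by which $\Lambda$ exceeds $\nu$ on the
product $\sin a\,\sin b$, where $a$ and $b$ are linear functionals. This
product is a trigonometric polynomial, so the limit exists without any
compactness argument, and one Taylor expansion then gives the formula. As
$\Lambda$ does not refer to coordinates, no triplets have to be transformed or
compared.

The devices are classical, and our contribution is to combine them on the
cylindrical level. Weighting the measures $n\mu_n$ goes back to Khintchine
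\cite{Khintchine}, and centring with the sine function is used by Feller
\cite[Chapter XVII]{Feller}. Averaging the exponent over a cube is the
standard way to prove uniqueness in $\R^d$ (see Sato \cite[Theorem 8.1]{Sato}),
and Harzallah \cite{Harzallah} used such averages to prove existence on
locally compact abelian groups. Stroock \cite[Section 3.2]{Stroock} derives
the formula in $\R^d$ from a limit functional such as $\Lambda$. The quantity
$\Lambda(\sin a\,\sin b)$ corresponds to the modified second characteristic of
Jacod and Shiryaev \cite[Section VII.2]{JS}.

In section 2 we recall the definitions, construct the cylindrical L\'evy
measure and state the formula. In section 3 we prove it and apply it to
cylindrical L\'evy processes. The results of \cite{AR} on path decompositions,
integration and Ornstein-Uhlenbeck processes are not treated here.

\medskip
Notation and Terminology: $\Borel(\R^d)$ is the Borel $\sigma$-algebra,
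$t\cdot x$ the Euclidean scalar product, and $0\cdot\infty=0$. We put
$h(\gamma):=\gamma$ for $\abs{\gamma}\le1$ and $h(\gamma):=0$ for
$\abs{\gamma}>1$. By the \emph{continuity theorem} we mean the following
result of L\'evy: if the Fourier transforms of finite measures $\lambda_n$ on
$\R^d$ converge pointwise to a function that is continuous at $0$, then this
function is the Fourier transform of a finite measure $\lambda$, and
$\int g\,d\lambda_n\to\int g\,d\lambda$ for all bounded continuous $g$. For
probability measures see \cite[Proposition 2.5]{Sato}. The general case follows
by normalising, unless the total masses tend to $0$, when it is trivial.

\section{Cylindrical measures}

Let $U\ne\{0\}$ be a real Banach space with dual $U^\ast$. Separability is not
needed. We regard each $a\in U^\ast$ as a function on $U$, so that $e^{ia}$,
$\sin a$ and $h(a)$ are also functions on $U$. For $a_1,\dots,a_d\in U^\ast$
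let
\[
 \pi_{a_1,\dots,a_d}:U\to\R^d,\qquad u\mapsto(a_1(u),\dots,a_d(u)).
\]
The letters $F$ and $G$ always denote non-zero finite-dimensional subspaces of
$U^\ast$. We write $\Cc(U,F)$ for the $\sigma$-algebra on $U$ generated by
$F$, and $F^\perp$ for the set on which all members of $F$ vanish. If
$a_1,\dots,a_d$ is a basis of $F$, we call $\pi=\pi_{a_1,\dots,a_d}$ a
\emph{coordinate map} of $F$. It is surjective, so $B\mapsto\pi^{-1}(B)$
identifies $\Borel(\R^d)$ with $\Cc(U,F)$, and $\{0\}$ with $F^\perp$.
Moreover,
\begin{equation}\label{eq.factor}
 \text{if }b_1,\dots,b_m\in F\text{ then }\pi_{b_1,\dots,b_m}=T\pi
 \text{ for a linear map }T:\R^d\to\R^m.
\end{equation}

The union of all the $\Cc(U,F)$ is the algebra $\Z(U)$ of cylindrical sets. A
\emph{cylindrical measure} is a map $\mu:\Z(U)\to[0,\infty]$ that is a measure
on each $\Cc(U,F)$, so that $\Cc(U,F)$-measurable functions can be integrated
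in the usual way. If $\mu(U)=1$ then $\mu$ is a \emph{cylindrical probability
measure}, with characteristic function $\phi_\mu(a):=\int e^{ia}\,d\mu$. In
the coordinates $t\mapsto t_1a_1+\dots+t_da_d$, the restriction of $\phi_\mu$
to $F$ is the characteristic function of $\mu\circ\pi^{-1}$. In particular it
is continuous.

\begin{definition}
A cylindrical probability measure $\mu$ is \emph{infinitely divisible} if for
each $n\in\N$ it is the $n$-th convolution power of a cylindrical probability
measure $\mu_n$, i.e.\ $\phi_\mu=(\phi_{\mu_n})^n$. A cylindrical measure
$\nu$ is a \emph{cylindrical L\'evy measure} if all its projections are L\'evy
measures, i.e.
\[
 \int_{\R^d\setminus\{0\}}(\abs{x}^2\wedge1)\,
 (\nu\circ\pi_{a_1,\dots,a_d}^{-1})(dx)<\infty
 \qquad\text{for all }d\in\N,\ a_1,\dots,a_d\in U^\ast.
\]
\end{definition}

Here L\'evy measures are considered only away from the origin. This is
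unavoidable, as Remark \ref{re.origin} explains. From now on we fix an
infinitely divisible $\mu$ with roots $\mu_n$. The first lemma is standard
(cf.\ \cite[Lemmas 7.5 and 7.6]{Sato}).

\begin{lemma}\label{le.log}
There is a function $\psi:U^\ast\to\C$, continuous on every $F$, such that
$\phi_{\mu_n}=e^{\psi/n}$ for all $n\in\N$. Hence $\phi_\mu=e^\psi$, and
$\psi_n:=n(\phi_{\mu_n}-1)$ converges to $\psi$ uniformly on bounded subsets
of every $F$.
\end{lemma}

\begin{proof}
On $F$ the characteristic functions
$\abs{\phi_{\mu_n}}^2=\abs{\phi_\mu}^{2/n}$ converge to the indicator function
of $\{\phi_\mu\ne0\}$, which equals $1$ near $0$. By the continuity theorem
this indicator function is continuous, so $\phi_\mu$ has no zeros. Thus
$\phi_\mu$ has a unique continuous logarithm on $F$ that vanishes at $0$. By
uniqueness these logarithms define one function $\psi$ on $U^\ast$. Finally
$\phi_{\mu_n}e^{-\psi/n}$ is continuous on $F$, takes values in the $n$-th
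roots of unity and equals $1$ at $0$, so it is identically $1$.
\end{proof}

For a bounded function $f:U\to\C$ that is measurable with respect to some
$\Cc(U,F)$ we put
\[
 \Lambda(f):=\lim_{n\to\infty}n\int_Uf\,d\mu_n
\]
whenever this limit exists in $\C$. The domain of $\Lambda$ is a vector space,
on which $\Lambda$ is linear and positive. By Lemma \ref{le.log},
\begin{equation}\label{eq.Lambdapsi}
 \Lambda(e^{ia}-1)=\psi(a)\qquad\text{for all }a\in U^\ast.
\end{equation}
So the domain contains every finite linear combination of the functions
$e^{ia}$ that vanishes at $0$. In particular it contains $\sin a$ and
$\sin a\,\sin b$ for all $a,b\in U^\ast$.

\begin{definition}
A \emph{test function based on $F$} is a function $g\circ\pi$, where $\pi$ is
a coordinate map of $F$ and $g:\R^d\to\C$ is bounded and continuous with
$g(x)=O(\abs{x}^3)$ as $x\to0$.
\end{definition}

The conditions on $g$ are preserved under composition with linear maps. So by
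\eqref{eq.factor} we may replace $\pi$ here by $\pi_{b_1,\dots,b_m}$ for any
$b_1,\dots,b_m\in F$ and still obtain a test function based on $F$. In
particular the choice of $\pi$ does not matter, and a test function based on
$F$ is also based on every $G\supseteq F$.

\begin{theorem}\label{th.measure}
There is a cylindrical L\'evy measure $\nu$ such that
\begin{equation}\label{eq.nu}
 \Lambda(f)=\int_Uf\,d\nu\qquad\text{for every test function }f.
\end{equation}
\end{theorem}

\begin{proof}
Fix $F$ with coordinate map $\pi=\pi_{a_1,\dots,a_d}$, and identify
$t\in\R^d$ with $\sum_kt_ka_k\in F$. Let $\kappa$ be the uniform distribution
on $[-1,1]^d$ and put
\[
 w(x):=\int(1-e^{iy\cdot x})\,\kappa(dy)=1-\prod_{k=1}^d\frac{\sin x_k}{x_k}.
\]
This function is continuous and strictly positive off the origin. It tends to
$1$ at infinity and $w(x)\sim\abs{x}^2/6$ as $x\to0$. Hence
$w(x)\ge c(\abs{x}^2\wedge1)$ for some $c>0$. By Fubini's theorem and Lemma
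\ref{le.log}, the finite measures
$\lambda_n(dx):=n\,w(x)\,(\mu_n\circ\pi^{-1})(dx)$ satisfy
\[
 \int e^{it\cdot x}\,\lambda_n(dx)
 =\int\big(\psi_n(t)-\psi_n(t+y)\big)\,\kappa(dy)
 \;\longrightarrow\;\int\big(\psi(t)-\psi(t+y)\big)\,\kappa(dy).
\]
The limit is continuous in $t$, so the $\lambda_n$ converge weakly to a finite
measure $\lambda$. Define a measure $\eta$ on $\R^d$ by
$\eta(dx):=\lambda(dx)/w(x)$ off the origin and $\eta(\{0\}):=\infty$. Then
$\int(\abs{x}^2\wedge1)\,\eta(dx)<\infty$. If $f=g\circ\pi$ is a test function
then $g/w$, given the value $0$ at the origin, is bounded and continuous.
Therefore
\[
 n\int f\,d\mu_n=\int\frac gw\,d\lambda_n
 \;\longrightarrow\;\int\frac gw\,d\lambda=\int g\,d\eta .
\]

Thus the measure $\nu_F(\pi^{-1}(B)):=\eta(B)$ on $\Cc(U,F)$ has two
properties: it gives infinite mass to $F^\perp$, and it satisfies
\eqref{eq.nu} for all test functions based on $F$. These properties determine
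it, because a Radon measure on $\R^d\setminus\{0\}$ is determined by the
integrals of the continuous functions with compact support in
$\R^d\setminus\{0\}$. If $F\subseteq G$ then $F^\perp\supseteq G^\perp$, so
the restriction of $\nu_G$ to $\Cc(U,F)$ has both properties and equals
$\nu_F$. As any two subspaces lie in a third, the $\nu_F$ define a cylindrical
measure $\nu$. It is a cylindrical L\'evy measure by \eqref{eq.factor} and the
bound $\abs{Tx}^2\wedge1\le(1+\|T\|^2)(\abs{x}^2\wedge1)$.
\end{proof}

\begin{remark}\label{re.origin}
One cannot require the projections of $\nu$ to have no mass at the origin,
since $a=0$ gives $(\nu\circ a^{-1})(\{0\})=\nu(U)$. So the identity between
$\nu\circ a^{-1}$ and the L\'evy measure of $\mu\circ a^{-1}$ in
\cite[Theorem 2.4]{AR} has to be read on $\R\setminus\{0\}$, which is where
the integrals in \cite{AR} are taken. In \cite{BCJR} the L\'evy measure is
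defined only on the cylindrical sets that do not contain $0$.

The value $\infty$ that we give to the other cylindrical sets is merely
convenient. As in \cite[Lemma 2.3]{Rosinski}, one may replace $\nu$ by
$\nu^0(Z):=\sup_G\nu(Z\setminus G^\perp)$. This is the supremum of an
increasing net of cylindrical measures and hence a cylindrical measure. It is
the smallest one that agrees with $\nu$ on the sets not containing $0$.
\end{remark}

We can now state the theorem of Applebaum and Riedle, in a form that covers
all finite-dimensional projections at once.

\begin{theorem}\label{th.LK}
Let $\mu$ be an infinitely divisible cylindrical probability measure on
$\Z(U)$. Then there are a map $r:U^\ast\to\R$, a non-negative quadratic form
$s$ on $U^\ast$ and a cylindrical L\'evy measure $\nu$ such that, for all
$d\in\N$, $a_1,\dots,a_d\in U^\ast$ and $t\in\R^d$,
\begin{multline}\label{eq.LK}
 \phi_\mu\Big(\sum_{k=1}^dt_ka_k\Big)
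 =\exp\bigg(i\sum_{k=1}^dt_k\,r(a_k)-\tfrac12\,s\Big(\sum_{k=1}^dt_ka_k\Big)\\
 +\int_{\R^d\setminus\{0\}}\Big(e^{it\cdot x}-1-i\sum_{k=1}^dt_k\,h(x_k)\Big)
 \,(\nu\circ\pi_{a_1,\dots,a_d}^{-1})(dx)\bigg).
\end{multline}
In particular, for all $a\in U^\ast$,
\begin{equation}\label{eq.LKone}
 \phi_\mu(a)=\exp\bigg(ir(a)-\tfrac12s(a)
 +\int_{\R\setminus\{0\}}\big(e^{i\gamma}-1-ih(\gamma)\big)\,
 (\nu\circ a^{-1})(d\gamma)\bigg).
\end{equation}
\end{theorem}

Formula \eqref{eq.LKone} is Theorem 2.7 of \cite{AR}. For $d=1$ and variable
$t$, formula \eqref{eq.LK} says that $\mu\circ a^{-1}$ has the characteristics
$(r(a),s(a),\nu\circ a^{-1})$, which gives Theorem 2.4 of \cite{AR}. For
general $d$ it exhibits $\nu\circ\pi_{a_1,\dots,a_d}^{-1}$ as the L\'evy
measure of $\mu\circ\pi_{a_1,\dots,a_d}^{-1}$, as stated in
\cite[Theorem 3.4]{Riedle}.

\section{The L\'evy-Khintchine formula}

\begin{proof}[Proof of Theorem \ref{th.LK}]
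Take $\nu$ from Theorem \ref{th.measure}. For $a,b\in U^\ast$ define the real
numbers
\begin{align*}
 r(a)&:=\Lambda(\sin a)+\int_U\big(h(a)-\sin a\big)\,d\nu,\\
 q(a,b)&:=\Lambda(\sin a\,\sin b)-\int_U\sin a\,\sin b\,d\nu,
 \qquad s(a):=q(a,a).
\end{align*}
The limits exist by \eqref{eq.Lambdapsi}. The integrals exist because the
integrands are bounded by a multiple of $(a^2+b^2)\wedge1$.

The function $q$ is symmetric. It is bilinear by \eqref{eq.nu}, since
\[
 \big(\sin(\alpha a+\beta b)-\alpha\sin a-\beta\sin b\big)\sin c
\]
is a test function for all $\alpha,\beta\in\R$ and $a,b,c\in U^\ast$. So $s$
is a quadratic form. The test functions $f_m:=(1\wedge m\abs{a})\sin^2a$
increase to $\sin^2a$, and $\int f_m\,d\nu=\Lambda(f_m)\le\Lambda(\sin^2a)$.
Monotone convergence gives $s(a)\ge0$.

Now fix $a_1,\dots,a_d\in U^\ast$ and $t\in\R^d$, and put $a:=\sum_kt_ka_k$
and $\sigma:=\sum_kt_k\sin a_k$. By Taylor's formula,
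\[
 e^{ia}-1-i\sigma+\tfrac12\sigma^2
\]
is a test function. Applying \eqref{eq.nu} to it and using
\eqref{eq.Lambdapsi}, we obtain
\[
 \psi(a)=i\Lambda(\sigma)
 -\tfrac12\Big(\Lambda(\sigma^2)-\int_U\sigma^2\,d\nu\Big)
 +\int_U\big(e^{ia}-1-i\sigma\big)\,d\nu .
\]
The expression in the large brackets equals
$\sum_{j,k}t_jt_k\,q(a_j,a_k)=s(a)$. Inserting the definition of $r(a_k)$, we
arrive at
\begin{equation}\label{eq.psi}
 \psi(a)=i\sum_{k=1}^dt_k\,r(a_k)-\tfrac12s(a)
 +\int_U\Big(e^{ia}-1-i\sum_{k=1}^dt_k\,h(a_k)\Big)\,d\nu .
\end{equation}
The integrand is a function of $\pi_{a_1,\dots,a_d}$ that vanishes at the
origin, and $\phi_\mu=e^\psi$. Hence \eqref{eq.LK} follows.
\end{proof}

Following \cite{AR}, a family of linear maps $L(t):U^\ast\to L^0(\Omega,P)$,
$t\ge0$, is called a \emph{weakly cylindrical L\'evy process} if
$((L(t)a_1,\dots,L(t)a_d):\,t\ge0)$ is a L\'evy process in $\R^d$ for all
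$d\in\N$ and $a_1,\dots,a_d\in U^\ast$.

\begin{corollary}
For every weakly cylindrical L\'evy process $L$ there are $r$, $s$ and $\nu$
as in Theorem \ref{th.LK} such that, for all $t\ge0$ and $a\in U^\ast$,
\[
 E\big[e^{iL(t)a}\big]=\exp\bigg(t\Big(ir(a)-\tfrac12s(a)
 +\int_U\big(e^{ia}-1-ih(a)\big)\,d\nu\Big)\bigg).
\]
\end{corollary}

\begin{proof}
Let $\mu_n$ be the cylindrical probability measure whose projections are the
laws of the vectors $(L(1/n)a_1,\dots,L(1/n)a_d)$. As the increments are
stationary and independent, $\mu:=\mu_1$ is infinitely divisible with roots
$\mu_n$. Lemma \ref{le.log} gives $E[e^{iL(t)a}]=e^{t\psi(a)}$ for $t=1/n$.
This extends to rational $t$ by the same property of the increments, and to
all $t\ge0$ by stochastic continuity. Now apply \eqref{eq.psi} to the single
functional $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
D.~Applebaum and M.~Riedle.
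\newblock Cylindrical L\'evy processes in Banach spaces.
\newblock {\em Proc. London Math. Soc.}, 101:697--726, 2010.
Statements are numbered as in the preprint arXiv:0905.2858.

\bibitem{BCJR}
G.~Bod\'o, S.~Cox, A.~Jakubowski and M.~Riedle.
\newblock Stochastic evolution equations driven by arbitrary cylindrical
L\'evy processes.
\newblock {\em Preprint arXiv:2605.13727}, 2026.

\bibitem{Feller}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications,
Vol.~II.} Second edition.
\newblock New York: Wiley, 1971.

\bibitem{Harzallah}
K.~Harzallah.
\newblock Sur une d\'emonstration de la formule de L\'evy-Kinchine.
\newblock {\em Ann. Inst. Fourier}, 19(2):527--532, 1969.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
\newblock {\em Limit Theorems for Stochastic Processes.} Second edition.
\newblock Berlin: Springer, 2003.

\bibitem{Khintchine}
A.~Khintchine.
\newblock D\'eduction nouvelle d'une formule de M.~Paul L\'evy.
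\newblock {\em Bull. Univ. \'Etat Moscou, S\'er. Int., Sect. A}, 1(1):1--5,
1937.

\bibitem{KR}
U.~Kumar and M.~Riedle.
\newblock The stochastic Cauchy problem driven by a cylindrical L\'evy
process.
\newblock {\em Preprint arXiv:1803.04365}, 2018.

\bibitem{Maruyama}
G.~Maruyama.
\newblock Infinitely divisible processes.
\newblock {\em Theory Probab. Appl.}, 15:1--22, 1970.

\bibitem{Riedle}
M.~Riedle.
\newblock Infinitely divisible cylindrical measures on Banach spaces.
\newblock {\em Studia Math.}, 207:235--256, 2011. arXiv:1111.5538.

\bibitem{Rosinski}
J.~Rosi\'nski.
\newblock Representations and isomorphism identities for infinitely divisible
processes.
\newblock {\em Ann. Probab.}, 46:3229--3274, 2018. arXiv:1607.07862.

\bibitem{Sato}
K.-I. Sato.
\newblock {\em L\'evy Processes and Infinitely Divisible Distributions.}
\newblock Cambridge: Cambridge University Press, 1999.

\bibitem{Stroock}
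D.~W. Stroock.
\newblock {\em Probability Theory: An Analytic View.} Second edition.
\newblock Cambridge: Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
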